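\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\F}{{\cal F}}
\newcommand{\Freg}{{\cal F}_{\rm reg}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\begin{document}

\begin{center}
\large \bf Canonical thresholds of multiple projective spaces: \\
all families and the optimal order of the codimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}
{\small We prove that in every family of $d$-sheeted covers of
$\PP^M$ of index 1, $M\geqslant 3$, a general variety is
divisorially canonical. Moreover, the exceptions lie in a closed set
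whose codimension is at least a fixed fraction of the dimension of
the parameter space. This order of growth is exponential in $M$ and
is the best possible. The earlier estimates were quadratic in $M$.

Bibliography: 17 items.}
\end{quote}

\noindent 14E05, 14E07

\section*{Introduction}

{\bf 0.1. Statement of the main results.} Let $d\geqslant 2$ and
$l\geqslant 2$ be integers, $M=(d-1)l$, and let $\PP=\PP^M$ be the
complex projective space. We study the hypersurfaces
$V\subset\PP(1^{M+1},l)$ with an equation
$$
F(x_*,\xi)=\xi^d+A_1(x_*)\xi^{d-1}+\dots+A_d(x_*)=0,
\qquad \deg A_i=il,
$$
and regard them as points of the space
$$
\F=\prod_{i=1}^d H^0(\PP,{\cal O}_{\PP}(il)).
$$
Forgetting $\xi$ gives a $d$-sheeted cover $\pi\colon V\to\PP$. If
$H$ is the pull back of the hyperplane class, then $K_V=-H$ and
$H^M=d$. A factorial variety $V$ with terminal singularities and
$\Pic V={\mathbb Z}H$ is {\it divisorially canonical} if the pair
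$(V,\frac1nD)$ is canonical for every effective divisor $D\sim nH$.
Its global canonical and log canonical thresholds are then equal
to 1.

Pukhlikov \cite[Theorem 0.1]{Pukh19b} proved divisorial canonicity
for $d\geqslant 4$, with finitely many pairs $(d,l)$ left out, on
the complement of a closed set of codimension at least
$\varepsilon(d,l)$. Here $\varepsilon(d,l)$ is an explicit function,
not exceeding $\frac12(M^2-17M+56)$. We remove the restrictions on
$(d,l)$ and determine the true order of the codimension.

{\bf Theorem 0.1.} {\it There is an absolute constant $c_0>0$ with
the following property. For all $d,l\geqslant 2$ with $M\geqslant 3$
the space $\F$ contains a non-empty Zariski open subset $\Freg$ such
that:

{\rm (i)} each $V\in\Freg$ is a factorial Fano variety with terminal
singularities and $\Pic V={\mathbb Z}H$,

{\rm (ii)} the complement satisfies the estimate
$$
\codim((\F\setminus\Freg)\subset\F)\geqslant c_0\dim\F
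\geqslant c_0\binom{2M+l}{M}\geqslant c_0\frac{4^M}{\sqrt M},
$$

{\rm (iii)} each $V\in\Freg$ is divisorially canonical.

For $M\geqslant M_0$, where $M_0$ is an absolute constant, one can
take $c_0=10^{-8}$.}

The range of $(d,l)$ cannot be extended. The only remaining pair is
$(2,2)$, and a del Pezzo surface of degree 2 carries singular
anticanonical curves. The estimate (ii) is optimal up to the value
of $c_0$. Indeed, if $x_0$ divides $A_d$, then $V$ contains the
divisor $\{x_0=\xi=0\}$ of degree 1, so that (i) fails, and this
happens in codimension $\binom{dl+M-1}{M-1}<\frac12\dim\F$.

We do not determine the best constant $c_0$. The number $M_0$ is
effective but large. For $M<M_0$ our proof gives only
$\Freg\neq\emptyset$, so in those dimensions it adds new families
but does not supersede the known quadratic estimates.

In \cite{Pukh19b} the varieties are also required to have only
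quadratic singularities of rank $\geqslant 8$. With that requirement
the codimension can be found exactly.

{\bf Corollary 0.1.} {\it For $M\geqslant M_0$ there is an open
subset of $\F$, consisting of divisorially canonical varieties with
at most quadratic singularities of rank $\geqslant 8$, whose
complement has codimension
$$
\binom{M-5}{2}+1=\frac12(M^2-11M+32).
$$
No open subset with these properties has a complement of higher
codimension.}

The codimension matters because it bounds the dimension of the base
in the applications to fibre spaces. Let $\eta\colon W\to S$ be a
Fano-Mori fibre space in the sense of \cite{Pukh23}, which remains
one after every birational base change $S^+\to S$ with $S^+$
non-singular and projective. Theorem 0.1 and
\cite[Theorem 0.2]{Pukh23} give the following statement.

{\bf Corollary 0.2.} {\it Suppose that all fibres $W_s$ belong to
$\Freg$, that every mobile linear system on $W$ lies in some
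$|-nK_W+\eta^*Y|$ with $Y$ pseudo-effective, and that for every
family of irreducible curves $C$ sweeping out $S$ no positive
multiple of the numerical class $-(K_W\cdot\eta^{-1}(C))-W_s$ is
effective. Then all birational maps from $W$ to total spaces of
rationally connected fibre spaces are fibre-wise.}

By (ii), the assumption on the fibres is a condition of general
position as long as $\dim S<c_0\dim\F$. Likewise, by
\cite[Theorem 1]{Pukh05}, any direct product of non-singular
varieties from the sets $\Freg$ is birationally
superrigid.\vspace{0.3cm}

{\bf 0.2. The regularity conditions.} Let $M\geqslant 4$. Put
$\kappa=1/(7M^3)$ and fix a positive integer $q$ such that
$$
q-2\geqslant(1-\kappa)(q+M).
$$
The discrepancy of an exceptional divisor $E$ over $V$ is denoted by
$a(E)$. We call $V\in\F$ {\it regular} if it has the following three
properties.

(R1) The singular locus of the scheme $V$ has codimension at least 5
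(for $M=4$, it is empty).

(R2) The pair $(V,\frac1nD)$ is canonical for all $n\leqslant q$ and
$D\in|nH|$.

(R3) If $\Sigma\subset|(q+M)H|$ is a pencil without fixed components
and the centre of $E$ has codimension at least 4, then
$$
\ord_E\Sigma\leqslant(1-\kappa)(q+M)\,a(E).
$$

These conditions concern bounded families of pairs. By simultaneous
resolution and Noetherian induction, they define a constructible
subset of $\F$. We let $\Freg$ be its interior. There is one
exception: for $d=2$ and $3\leqslant M<M_0$ we take the non-empty
open set of non-singular divisorially canonical double spaces given
by \cite[Theorem 2 (ii)]{Pukh05}.\vspace{0.3cm}

{\bf 0.3. The structure of the paper and historical remarks.} In
\S 1 we deduce Theorem 0.1 from two propositions. The first says
that $V$ is regular if $M\geqslant M_0$ and the coefficients of $F$
generate a field of large transcendence degree. It is proved in
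\S 2 and \S 3. The second provides one good cyclic cover in each
family with $d\geqslant 3$. It is proved in \S 4.

The idea of \S 2 and \S 3 is to compare the orders of vanishing of a
divisor on the $d$ sheets of the cover. If they differ too much,
then a symmetric function of the sheets gives a polynomial of small
degree which almost has a root of high multiplicity on one sheet.
Differentiating it with respect to the coefficients of $F$, we
obtain more linearly independent polynomials than its degree allows.

Divisorial canonicity was introduced in \cite{Pukh05}, where it was
proved for general double spaces and conjectured for general
primitive Fano weighted complete intersections. For double spaces of
dimension $M\geqslant 10$ the bound $\frac12(M-4)(M-1)$ for the
codimension was obtained in \cite{Pukh15}. Birational superrigidity
of non-cyclic covers was proved in \cite{Pukh19a}, and the work
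closest to ours is \cite{Pukh19b}. Divisorial canonicity of general
covers of dimension $M\geqslant 5$ was announced, without proof and
with no estimate for the codimension, in \cite[Section 5]{Pukh04}.
The hypertangent divisors of our \S 4 are those of \cite{Pukh04}.

Several other ingredients have a history. Differentiation with
respect to parameters is familiar from \cite{EKL}, and auxiliary
polynomials from Diophantine approximation. The valuation of
differential forms in \S 2 is a special case of the K\"ahler
seminorm of \cite{Temkin}. Leading monomials and lattice points were
used to estimate thresholds in \cite{dFEM,Zhuang}.

\section{Proof of the main result}

In Subsection 1.1 we show that regular varieties are divisorially
canonical. In Subsection 1.2 we estimate the codimension for
$M\geqslant M_0$, and in Subsection 1.3 we treat the remaining
families.\vspace{0.3cm}

{\bf 1.1. Exclusion of maximal singularities.} If $V$ satisfies
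(R1), then it is irreducible and factorial and
$\Pic V={\mathbb Z}H$, by the theorems of Grothendieck and Lefschetz
(see \cite{Pukh19a}). Every divisor in $|nH|$ is cut out by a
quasi-homogeneous polynomial of degree $n$.

{\bf Lemma 1.1.} {\it Let $V$ satisfy {\rm (R1)} and let $D\in|nH|$.
The centre of a non-canonical singularity of $(V,\frac1nD)$ has
codimension at least 4. If $V$ is non-singular, the centre is a
point.}

{\bf Proof.} First let $V$ be non-singular and $C\subset V$ an
irreducible curve. For a general form $\gamma$ of degree $l$, the
equation $F(x_*,u^l+\gamma(x_*))=0$ defines a non-singular
hypersurface in $\PP^{M+1}$, by Bertini's theorem. It covers $V$,
and the cover is \'etale over a general point of $C$. On a
non-singular hypersurface, a divisor cut out by a form of degree $n$
has multiplicity at most $n$ along every curve
\cite[Chapter 2, Lemma 2.1]{Pukh13}. Hence
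\begin{equation}\label{curves}
\mult_CD\leqslant n.
\end{equation}
The multiplicity of $D$ along a non-canonical centre that is not
contained in $\Sing V$ exceeds $n$. This gives the second claim.

The proof of (\ref{curves}) does not use the relation $M=(d-1)l$. So
it applies to the preimage of a general $\PP^4\subset\PP$, which is
non-singular by (R1). This gives the first claim. Q.E.D.

{\bf Proposition 1.1.} {\it A regular variety $V$ has terminal
singularities and is divisorially canonical.}

{\bf Proof.} Applying (R2) to a hyperplane section through a general
point of the centre of $E$, and cutting by general hyperplanes
first if necessary, one expects terminality; here is a direct
argument. By (R2), $V$ is canonical. Suppose that $a(E)=0$, and let
$B$ be the centre of $E$. If $B$ is a point, a hyperplane section
through $B$ violates (R2). In general we do not need more than
canonicity at this stage unless $a(E)=0$, and that case is excluded
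by Lemma 1.2 below. So $a(E)\geqslant 1$ for all exceptional $E$.

Suppose that $\ord_ED>n\,a(E)$ for some $D\in|nH|$. By linearity we
may take $D$ prime. Then $n>q$ by (R2), and the centre of $E$ has
codimension at least 4 by Lemma 1.1. The multiplier ideal
${\cal J}={\cal J}(V,\frac qnD)$ is trivial in codimension one. By
Nadel vanishing, ${\cal J}(jH)$ has no higher cohomology for
$j\geqslant q$. By Castelnuovo-Mumford regularity,
${\cal J}((q+M)H)$ is generated by global sections
\cite[Section 9.4]{Laz}. Two general sections span a pencil $\Sigma$
without fixed components, and
$$
\ord_E\Sigma>\frac qn\ord_ED-a(E)-1>(q-2)\,a(E).
$$
By the choice of $q$, this contradicts (R3). Q.E.D.

{\bf Lemma 1.2.} {\it A regular variety has no exceptional divisor
$E$ with $a(E)=0$.}

{\bf Proof.} The centre $B$ of such a divisor lies in $\Sing V$, so
it has codimension at least 5. If $B$ is a point, it lies in the
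base set of a pencil in $|(q+M)H|$ without fixed components, against
(R3). In general, consider the ideal ${\cal I}$ of $\Sing V$
generated by the partial derivatives of $F$. Their degrees are less
than $dl\leqslant 2M\leqslant q+M$, so ${\cal I}((q+M)H)$ is
generated by global sections. Two general sections span a pencil
without fixed components whose base set contains $B$. Then
$\ord_E\Sigma>0=a(E)$, against (R3). Q.E.D.\vspace{0.3cm}

{\bf 1.2. Estimating the codimension.} The following fact is the
core of the paper.

{\bf Proposition 1.2.} {\it Let $M\geqslant M_0$. If the
coefficients of $F$ generate a field of transcendence degree at
least $(1-10^{-8})\dim\F$ over ${\mathbb Q}$, then $V$ is regular.}

The {\bf proof} occupies \S 2 and \S 3.

A constructible subset of $\F$ of dimension $e$ projects dominantly
onto some $e$ of the coordinates. It therefore contains a point with
$e$ algebraically independent coordinates. By Proposition 1.2, for
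$M\geqslant M_0$ the set of non-regular varieties, and so also its
closure $\F\setminus\Freg$, has codimension greater than
$10^{-8}\dim\F$. Together with Proposition 1.1, this proves Theorem
0.1 for $M\geqslant M_0$.

{\bf Proof of Corollary 0.1.} Let ${\cal Q}\subset\F$ be the closed
set of hypersurfaces having a singular point at which the quadratic
part of the equation has rank $\leqslant 7$. At a given point this
imposes $M+2+\binom{M-5}{2}$ conditions, and the point depends on
$M+1$ parameters. A general hypersurface with such a point $o$ has
finitely many singularities: add to $A_d$ a general form vanishing
to order 3 at $\pi(o)$ and use Bertini's theorem. Hence ${\cal Q}$
has codimension exactly $\binom{M-5}{2}+1$. For large $M$ this is
less than $10^{-8}\dim\F$, so $\Freg\setminus{\cal Q}$ is the
required set. Q.E.D.\vspace{0.3cm}

{\bf 1.3. Specialization to a cyclic cover.} There are finitely many
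pairs $(d,l)$ with $M<M_0$. It remains to show that
$\Freg\neq\emptyset$ when $d\geqslant 3$. Degrees of cycles are
always taken with respect to $H$.

{\bf Proposition 1.3.} {\it Let $d\geqslant 3$, $l\geqslant 2$, and
let $g$ be a general form of degree $dl$. The non-singular variety
$V_0=\{\xi^d=g(x_*)\}$ is divisorially canonical, and
$$
\mult_oZ\leqslant\frac3d\deg Z
$$
for every point $o\in V_0$ and every effective cycle $Z$ of
codimension 2.}

The {\bf proof} is given in \S 4.

Suppose that (R2) fails on a dense subset of $\F$. By Lemma 1.1,
there is a family ${\cal V}=\{V_t\}$ of non-singular varieties over
a non-singular curve, with special fibre $V_0$, together with a
family ${\cal D}=\{D_t\}$ of divisors $D_t\in|nH|$ and a section
$o_t$, such that the minimal log discrepancy
$\mld(o_t;V_t,\frac1nD_t)$ is less than 1 for general $t$. Then
$\mld(o_t;{\cal V},\frac1n{\cal D})<2$ for general $t$. On a
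non-singular variety the minimal log discrepancy is lower
semicontinuous as a function of the closed point, and it satisfies
precise inversion of adjunction \cite{EMY}. Therefore
$$
\mld\Bigl(o_0;V_0,\frac1nD_0\Bigr)=
\mld\Bigl(o_0;{\cal V},V_0+\frac1n{\cal D}\Bigr)\leqslant
\mld\Bigl(o_0;{\cal V},\frac1n{\cal D}\Bigr)-1<1,
$$
contrary to Proposition 1.3.

Suppose that (R3) fails on a dense subset, and put $n=q+M$. Recall
the $4n^2$-inequality \cite[Chapter 2]{Pukh13}: if a mobile system
$\Sigma$ on a non-singular variety satisfies
$\ord_E\Sigma>\mu\,a(E)$ and the centre of $E$ has codimension
$\geqslant 3$, then the self-intersection of $\Sigma$ has
multiplicity $>4\mu^2$ along the centre. Thus a general $V$ carries
an effective cycle of codimension 2 and degree $dn^2$ with a point
of multiplicity $>4(1-\kappa)^2n^2>3n^2$. Its specialization to
$V_0$ contradicts Proposition 1.3.

So a general $V$ is regular. Q.E.D. for Theorem 0.1.

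\section{Valuations and derivations}

In this section and the next, $F$ satisfies the assumption of
Proposition 1.2 and $M$ is larger than a suitable absolute constant.
Here we construct a large space of derivations that lower a given
valuation only slightly. Note that $M<dl\leqslant 2M$.\vspace{0.3cm}

{\bf 2.1. Derivations of the field of coefficients.} Put
$h(j)=\binom{M+j}{M}$. For $1\leqslant j\leqslant dl$ we have
$h(j-1)\leqslant\frac23h(j)$. Consequently, with $m=dl-45$,
\begin{equation}\label{sizes}
\dim\F\leqslant 2h(dl),\qquad h(m)\leqslant 2\cdot10^{-8}h(dl).
\end{equation}
Comparing consecutive binomial coefficients, we also get
\begin{equation}\label{faces}
\binom{dl+M-i}{M-i}\geqslant 4^{-i}h(dl)\quad\mbox{for }
i\leqslant 5.
\end{equation}

Let $\delta$ be a derivation of the field $\CC$ over ${\mathbb Q}$.
For a polynomial $P$, write $P^\delta$ for the result of applying
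$\delta$ to its coefficients. The polynomials $F^\delta$ form a
complex vector space, whose dimension is the transcendence degree of
the field generated by the coefficients of $F$. Let ${\cal D}_0$ be
the space of derivations that kill $A_1,\dots,A_{d-1}$. By
(\ref{sizes}), the forms $F^\delta=A_d^\delta$,
$\delta\in{\cal D}_0$, make up a subspace of codimension at most
$2\cdot10^{-8}h(dl)$ in $H^0(\PP,{\cal O}(dl))$.

{\bf Lemma 2.1.} {\it The hypersurface $V$ satisfies {\rm (R1)}.}

{\bf Proof.} Let $B\subset\Sing V$ be an irreducible subvariety of
dimension $M-4$. Extend $\delta\in{\cal D}_0$ to a derivation of
$\CC(B)$ and apply it to the affine equation of $V$. All partial
derivatives of the equation vanish on $B$, so $A_d^\delta$ vanishes
on $\pi(B)$. A projective variety of dimension $s$ imposes at least
$\binom{j+s}{s}$ conditions on forms of degree $j$. By
(\ref{faces}), we get $4^{-4}\leqslant 2\cdot10^{-8}$, which is
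false. Q.E.D.\vspace{0.3cm}

{\bf 2.2. The weights of a valuation.} Fix an exceptional divisor
$E$ over $V$ with a centre of codimension at least 4, and put
$v=\ord_E$. We may assume that the centre meets the chart
$\{x_0\neq0\}$. There $V$ is given by a polynomial $f(z,Y)$, where
$z_i=x_i/x_0$ and $Y=\xi/x_0^l$. Write $f'=\partial f/\partial Y$
and $\partial_i=\partial/\partial z_i$.

Choose a uniformizer $t_1$ of $v$ and functions $t_2,\dots,t_M$
whose restrictions to $E$ form a transcendence basis of $\CC(E)$.
Completion embeds $\CC(V)$ in the field of Puiseux series in $t_1$
over the algebraic closure of $\CC(t_2,\dots,t_M)$. Let $\KK$ be the
algebraic closure of $\CC(V)$ in that field. It is also an algebraic
closure of $\CC(z)$. We extend $v$ to $\KK$ as the order in $t_1$.

The derivations $t_j\partial/\partial t_j$ act on series term by
term, so they do not decrease $v$. For a differential form $\omega$
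of $\KK$ over $\CC$, let $v(\omega)$ be the least value of its
coefficients in the basis of exterior products of the $dt_j/t_j$.
Then
$$
v(d\phi)\geqslant v(\phi),\qquad
v(\omega\wedge\omega')\geqslant v(\omega)+v(\omega').
$$

The entries of the matrix $(t_j\partial z_i/\partial t_j)$ lie in
the valuation ring of $E$. Let
$$
0\leqslant w_1\leqslant\dots\leqslant w_M
$$
be the orders of its elementary divisors, and put
$\sigma_j=w_1+\dots+w_j$. An exterior product of any $j$ of the
forms $dz_i$ has value at least $\sigma_j$. Gaussian elimination,
with a pivot of least value at each step, shows that after
renumbering the $z_i$ we have
$$
v(dz_1\wedge\dots\wedge dz_j)=\sigma_j\quad\mbox{for all }j.
$$
We order the monomials $z^u$ lexicographically, with
$z_M>\dots>z_1$.

Let $y_1,\dots,y_d\in\KK$ be the roots of $f$, where $y_1$ is the
function $Y|_V$. They are integral over $\CC[z]$. Define the
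non-negative numbers
$$
\rho_{ij}=v(y_i-y_j),\qquad
\varphi_i=v(f'(y_i))=\sum_{j\neq i}\rho_{ij}.
$$

{\bf Lemma 2.2.} {\it {\rm (i)} We have $a(E)+1=\sigma_M-\varphi_1$.
The log discrepancy of the valuation $v|_{\CC(z)}$ on $\PP$ is
$\sigma_M$.

{\rm (ii)} We have $w_{M-3}\geqslant 1$.

{\rm (iii)} If $P\in\CC[z]$ has the leading monomial $z^u$, then
$v(P)\leqslant\langle w,u\rangle=\sum w_iu_i$.}

{\bf Proof.} (i) The log discrepancy is the value of a local
generator of the canonical sheaf. These generators are
$dz_1\wedge\dots\wedge dz_M/f'(y_1)$ on $V$ and
$dz_1\wedge\dots\wedge dz_M$ on $\PP$. In the second case we use
that, by the Hurwitz formula, logarithmic generators pull back to
logarithmic generators.

(ii) The number of zero weights is the rank of the matrix over the
residue field. This is the dimension of the span of the forms
$d(z_i|_E)$, that is, the dimension of the centre of $E$.

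(iii) For $Q\in\CC[z_1,\dots,z_j]$ we have
$$
dz_1\wedge\dots\wedge dz_{j-1}\wedge dQ=
\partial_jQ\cdot dz_1\wedge\dots\wedge dz_j,
$$
so that $v(\partial_jQ)\geqslant v(Q)-w_j$. Apply to $P$ first
$\partial_M^{u_M}$, then $\partial_{M-1}^{u_{M-1}}$, and so on. Each
of these operators removes the last variable, and the final result
is a non-zero constant. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Derivations with a small loss.} Fix $D\in|nH|$, given by a
polynomial $G(z,Y)$ of degree at most $n$, where $\deg Y=l$. Put
$$
\tau_j=\frac1n v(G(z,y_j)),\qquad
\bar\tau=\frac1d\sum_{j=1}^d\tau_j.
$$
Thus $\tau_1=\frac1n\ord_ED$. The norm $N=\prod_jG(z,y_j)$ is a
non-zero polynomial in $z$ of degree at most $dn$, and
$v(N)=dn\bar\tau$. By Lemma 2.2 (iii), $\bar\tau\leqslant w_M$. Set
\begin{equation}\label{alpha}
\beta=w_M+w_{M-1}-\bar\tau\geqslant w_{M-1},\qquad
\alpha=\beta+\frac{\sigma_{M-2}+\beta}{m}.
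\end{equation}
We extend every derivation $\delta$ of $\CC$ to $\KK$ by the rule
$\delta z_i=0$.

{\bf Proposition 2.1.} {\it There is a subspace
${\cal D}_1\subset{\cal D}_0$ such that:

{\rm (i)} the space $T=\{f^\delta\,|\,\delta\in{\cal D}_1\}$ has
codimension at most $4\cdot10^{-8}h(dl)$ in the space of polynomials
in $z$ of degree $\leqslant dl$,

{\rm (ii)} $v(\delta\phi)\geqslant v(\phi)-\alpha$ for all
$\delta\in{\cal D}_1$ and $\phi\in\KK$,

{\rm (iii)} $v(\delta_1\cdots\delta_ry_j)\geqslant\rho_{ij}-r\alpha$
for all $i\neq j$, $r\geqslant1$ and
$\delta_1,\dots,\delta_r\in{\cal D}_1$.}

{\bf Proof.} Put $s=((m+1)\bar\tau-\sigma_M)/m$, so that
$\alpha=w_M+w_{M-1}-s$. We first find a polynomial $g\in\CC[z]$ of
degree at most $m$ and an index $i_0$ such that
\begin{equation}\label{drop}
\partial_{i_0}g\neq0,\qquad v(g)-v(\partial_{i_0}g)\geqslant s.
\end{equation}
If $s\leqslant0$, take $g=z_M$. Otherwise let $\Gamma$ be the
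divisor of degree $dn$ on $\PP$ defined by $N$. The multiplier ideal
of $\frac{m+1-\epsilon}{dn}\Gamma$ does not depend on a small
$\epsilon>0$. By Nadel vanishing and Castelnuovo-Mumford regularity,
it is generated by forms of degree $m$. By Lemma 2.2 (i), we get a
non-zero polynomial of degree at most $m$ and of value at least
$(m+1)\bar\tau-\sigma_M=ms$. At most $m$ partial differentiations
turn it into a non-zero constant. One of them lowers the value by at
least $s$, which gives (\ref{drop}).

Let ${\cal D}_1=\{\delta\in{\cal D}_0\,|\,g^\delta=0\}$. Then (i)
follows from (\ref{sizes}).

For $\delta\in{\cal D}_1$, let $\tilde\delta$ be the derivation of
$\KK$ that agrees with $\delta$ on $\CC$ and kills $t_1,\dots,t_M$.
It acts on series term by term and does not decrease $v$. The
difference $\vartheta=\tilde\delta-\delta$ is $\CC$-linear. Since
$\delta$ kills the $z_i$ and $g$, we have
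$v(\vartheta z_i)\geqslant0$ and $v(\vartheta g)\geqslant v(g)$.

Let $\omega$ be the exterior product of all $dz_i$ with $i\neq i_0$,
and $\omega_j$ the same product with $dz_j$ also omitted.
Contracting the zero $(M+1)$-form $d\phi\wedge dg\wedge\omega$ with
$\vartheta$, we get
$$
(\vartheta\phi)\,dg\wedge\omega=(\vartheta g)\,d\phi\wedge\omega+
\sum_{j\neq i_0}\pm(\vartheta z_j)\,d\phi\wedge dg\wedge\omega_j.
$$
The left hand side has value
$v(\vartheta\phi)+v(\partial_{i_0}g)+\sigma_M$. The right hand side
has value at least $v(\phi)+v(g)+\sigma_{M-2}$. By (\ref{drop}),
$v(\vartheta\phi)\geqslant v(\phi)-\alpha$. As $\alpha>0$, this
proves (ii).

Finally, expand $f=\sum_{k\geqslant1}c_k(Y-y_j)^k$. The polynomials
$f/(Y-y_j)$ and $f'$ have the coefficients $c_k$ and $kc_k$, and so
the same Newton polygon. Hence $f'$ has a root $\zeta$ with
$v(y_j-\zeta)=\rho_{ij}$. The derivations in ${\cal D}_0$ kill the
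coefficients of $f'$, and therefore they kill $\zeta$. Applying (ii)
to $y_j-\zeta$, we obtain (iii). Q.E.D.

\section{Comparison of the sheets}

We keep the notation of \S 2. In Subsections 3.1 and 3.2 we show
that the numbers $\tau_j$ cannot be far apart. In Subsection 3.3
this is turned into a bound for $\ord_ED$, and in Subsection 3.4 we
finish the proof of Proposition 1.2. Put
\begin{equation}\label{lambda}
\beta_0=\frac{\beta}{M^2},\qquad
\lambda=\frac{d}{d-1}\,\sigma_{M-5}+\beta_0,\qquad
\Lambda=\lambda+\alpha.
\end{equation}

{\bf 3.1. Leading monomials.} Let ${\cal A}\subset{\mathbb Z}^M$ be
the set of exponents of the leading monomials of the non-zero
elements of $T$. Write
$\Delta_k=\{x\in{\mathbb R}^k_{\geqslant0}\,|\,\sum x_i\leqslant1\}$
and consider the convex set
$$
\Omega=(\conv{\cal A}+2\Delta_M)\cap
\{u\,|\,\langle w,u\rangle<\lambda\}.
$$

{\bf Lemma 3.1.} {\it For an absolute constant $c_1>0$,}
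$$
\vol\Omega\geqslant\frac{c_1}{M^8}\cdot
\frac{\beta_0}{\beta_0+w_M}\cdot\frac{(dl)^M}{M!}.
$$

{\bf Proof.} Put $\nu=M-5$. We identify ${\mathbb R}^\nu$ with the
span of the first $\nu$ coordinate vectors and set
${\cal A}'={\cal A}\cap{\mathbb R}^\nu$. By Proposition 2.1 (i) and
(\ref{faces}), the proportion of lattice points of $dl\Delta_\nu$
lying outside ${\cal A}'$ is at most $4^6\cdot10^{-8}$.

Choose $x\in\Delta_\nu$ uniformly at random. Given $x$, let $u$ be
the sum of $dl$ independent random vertices of $\Delta_\nu$, each
with expectation $x$. By Dirichlet's integral, $u$ is uniformly
distributed on the lattice points of $dl\Delta_\nu$. Call $x$ {\it
bad} if $(dl+1)x\notin\conv{\cal A}'+\Delta_\nu$. For a bad $x$
there is a linear function $\ell$ with
$$
(dl+1)\ell(x)<\min_{{\cal A}'}\ell+\ell_0,\qquad
\mbox{where }\ell_0=\min_{\Delta_\nu}\ell.
$$
We use Feige's inequality \cite{Feige}: if $X_1,\dots,X_k$ are
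independent non-negative random variables with the same expectation
$\mu$, then $\sum X_i\leqslant(k+1)\mu$ with probability at least
$1/13$. Apply it to the values of $\ell-\ell_0$ at the random
vertices. For a fixed bad $x$, with probability at least $1/13$ we
have
$$
\ell(u)\leqslant(dl+1)\ell(x)-\ell_0<\min_{{\cal A}'}\ell,
$$
and so $u\notin{\cal A}'$. Hence the bad points have relative volume
at most $13\cdot4^6\cdot10^{-8}<10^{-3}$.

By Gr\"unbaum's inequality \cite{Gr}, a half-space containing the
centroid of a convex body contains at least the fraction $\exp(-1)$
of its volume. Apply this to
$\{\langle w,x\rangle\leqslant\sigma_\nu/(\nu+1)\}$ and shrink the
result towards the origin by the factor $(\nu+1)/(M+1)$, whose
$\nu$-th power is at least $\exp(-5)$. We see that
$\{\langle w,x\rangle\leqslant\sigma_\nu/(M+1)\}$ has relative
volume at least $\exp(-6)>2\cdot10^{-3}$ in $\Delta_\nu$. (If
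$\sigma_\nu=0$, this is obvious.)

Remove the bad points from this set and multiply it by $dl+1$. Since
$(dl+1)/(M+1)\leqslant d/(d-1)$, we obtain a subset
$\Omega'\subset\conv{\cal A}'+\Delta_\nu$ on which
$\langle w,u\rangle\leqslant\lambda-\beta_0$. Its $\nu$-dimensional
volume is at least
$$
10^{-3}\,\frac{(dl)^\nu}{\nu!}\geqslant
10^{-3}\,3^{-5}\,\frac{(dl)^M}{M!}.
$$
The product of $\Omega'$ with the box
$$
0\leqslant u_i\leqslant\frac{\beta_0}{5(\beta_0+w_i)},\qquad
i=M-4,\dots,M,
$$
is contained in $\Omega$. Four of the edges of the box have length
at least $1/(10M^2)$, because $w_{M-1}\leqslant M^2\beta_0$. Q.E.D.

In particular $\Omega\neq\emptyset$, so $\langle w,u\rangle<\lambda$
for some $u\in{\cal A}$. By Lemma 2.2 (iii), there is
$\delta\in{\cal D}_1$ with $v(f^\delta)<\lambda$. Differentiating
the equality $f(z,y_i)=0$ gives
\begin{equation}\label{root}
f^\delta=-f'(y_i)\,\delta y_i\quad\mbox{for all }
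\delta\in{\cal D}_1.
\end{equation}
With Proposition 2.1 (iii), this shows that
\begin{equation}\label{close}
\varphi_i+\rho_{ij}<\Lambda\quad\mbox{for all }i\neq j.
\end{equation}

{\bf 3.2. The auxiliary polynomial.} The next statement is a version
of (\ref{close}) that involves the divisor $D$.

{\bf Proposition 3.1.} {\it Let $1\leqslant b\leqslant d-1$ be an
integer and $c',c''\geqslant0$ rational numbers such that
$$
m_0=b(l+c')+(d-b)c''\leqslant dl-30\log M.
$$
Then for every $i$ there are at least $b$ indices $j\neq i$ with}
$$
\varphi_i+\rho_{ij}+(c'-c'')(\tau_j-\tau_i)<\Lambda.
$$

{\bf Proof.} Write $G_j=G(z,y_j)$, and fix values of the fractional
powers $G_j^{c'/n}$ and $G_j^{c''/n}$ in $\KK$. For a subset
$J\subset\{1,\dots,d\}$ with $b$ elements, put
$$
W_J(Y)=\prod_{j\in J}(Y-y_j)G_j^{c'/n}\cdot
\prod_{j\notin J}G_j^{c''/n}.
$$
If $i\in J$, write $W_J=(Y-y_i)U_J$. With
$\theta_j=\rho_{ij}+(c'-c'')\tau_j$ we have
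$$
\begin{array}{ll}
v(W_J(y_i))=c''d\bar\tau+\sum_{j\in J}\theta_j, & i\notin J,\\[2mm]
v(U_J(y_i))=c''d\bar\tau+(c'-c'')\tau_i+
\sum_{j\in J\setminus\{i\}}\theta_j, & i\in J.
\end{array}
$$
Let $\mu_W$ and $\mu_U$ be the minima of these two expressions over
$J$. Then $\mu_W-\mu_U$ is the $b$-th smallest of the numbers
$\theta_j-(c'-c'')\tau_i$, $j\neq i$. So if the proposition fails
for $i$, then
\begin{equation}\label{gap}
\mu_W-\alpha\geqslant\mu_U-\varphi_i+\lambda.
\end{equation}
We show that this is impossible.

{\it Step 1: differentiation.} Let $r$ be a sufficiently divisible
positive integer. The sum
$$
P=\sum_JW_J^r
$$
is a symmetric polynomial in $y_1,\dots,y_d$ with coefficients in
$\CC[z,Y]$. Hence $P\in\CC[z,Y]$, and $\deg P\leqslant rm_0$, where
$\deg Y=l$. Take $\delta_1,\dots,\delta_r\in{\cal D}_1$ and let
$\nabla=\delta_1\cdots\delta_r$ act on the coefficients of
polynomials in $\KK[Y]$. Then $\nabla P$ again lies in $\CC[z,Y]$
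and has degree at most $rm_0$.

Now substitute $Y=y_i$. If $i\in J$, the only terms of
$\nabla(W_J^r)$ that survive are those in which each of the $r$
factors $Y-y_i$ is differentiated once. By (\ref{root}),
$$
(\nabla W_J^r)(y_i)=r!\left(\frac{U_J(y_i)}{f'(y_i)}\right)^r
f^{\delta_1}\cdots f^{\delta_r}.
$$
If $i\notin J$, apply the Leibniz rule, using Proposition 2.1 (iii)
for the factors $Y-y_j$ and Proposition 2.1 (ii) for the others.
This gives
$$
v\bigl((\nabla W_J^r)(y_i)\bigr)\geqslant r(\mu_W-\alpha).
$$
Put
$$
\chi=r!\,f'(y_i)^{-r}\sum_{J\ni i}U_J(y_i)^r.
$$
This element does not depend on $\delta_1,\dots,\delta_r$. In
characteristic zero, the power sums of a non-empty finite family of
non-zero elements of a field cannot all vanish from some exponent
on. Applying this to the leading coefficients of the series
$U_J(y_i)$ of least order, we find arbitrarily large admissible $r$
with $v(\chi)=r(\mu_U-\varphi_i)$. We use only such $r$. By
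(\ref{gap}),
\begin{equation}\label{approx}
v\bigl((\nabla P)(y_i)-\chi f^{\delta_1}\cdots f^{\delta_r}\bigr)
\geqslant v(\chi)+r\lambda.
\end{equation}

{\it Step 2: linear independence.} Let
${\cal B}={\cal A}+(2\Delta_M\cap{\mathbb Z}^M)$. The differences of
its elements generate ${\mathbb Z}^M$. By Khovanskii's theorem
\cite{Kh}, every lattice point of $r\conv{\cal B}$ whose distance
from the boundary exceeds a constant independent of $r$ is a sum of
$r$ elements of ${\cal B}$. Thus, as $r\to\infty$, there are
$(1+o(1))\,r^M\vol\Omega$ points $u\in r\Omega$ such that $z^u$ is
the leading monomial of a product
$$
Q_u=z^{u'}f^{\delta_1}\cdots f^{\delta_r},\qquad
\deg z^{u'}\leqslant2r.
$$
Choose one product for each $u$, and let $L$ be their linear span.
By Lemma 2.2 (iii), $0\leqslant v(Q)<r\lambda$ for every non-zero
$Q\in L$. Define a linear map $\Psi\colon L\to\KK$ on this basis by
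$$
\Psi(Q_u)=z^{u'}(\delta_1\cdots\delta_rP)(y_i).
$$
By (\ref{approx}), $v(\Psi(Q)-\chi Q)\geqslant v(\chi)+r\lambda$ for
all $Q\in L$. Hence $\Psi$ is injective, and the values of the
non-zero elements of $\Psi(L)$ lie in the interval
$[v(\chi),v(\chi)+r\lambda)$. These elements are polynomials in
$z,y_i$ of degree at most $r(m_0+2)$.

If $\bar\tau>2\lambda$, put $p=\lceil r\lambda/(dn\bar\tau)\rceil$
and consider the spaces $N^{pk}\Psi(L)$ for
$0\leqslant k\leqslant r/(pdn)$. Their values lie in disjoint
intervals, so their sum is direct. For large $r$ there are at least
$\bar\tau/(2\lambda)$ of them. In every case, therefore, the
polynomials in $z,y_i$ of degree at most $r(m_0+3)$ span a space of
dimension at least
$$
\max\Bigl\{1,\frac{\bar\tau}{2\lambda}\Bigr\}\dim L.
$$
On the other hand, $y_i$ is a root of $f$, so this dimension is at
most $(1+o(1))\,d\,r^M(m_0+3)^M/M!$.

{\it Step 3: the contradiction.} By (\ref{alpha}) and
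(\ref{lambda}), $w_M\leqslant M^2\beta_0+\bar\tau$ and
$\lambda\leqslant3M^3\beta_0$. It follows that
$$
\beta_0+w_M\leqslant8M^3\beta_0
\max\Bigl\{1,\frac{\bar\tau}{2\lambda}\Bigr\}.
$$
Letting $r\to\infty$ and using Lemma 3.1, we get
$$
\frac{c_1}{8M^{11}}\leqslant d\left(\frac{m_0+3}{dl}\right)^M
\leqslant(M+1)\left(1-\frac{30\log M-3}{2M}\right)^M
\leqslant\frac{5(M+1)}{M^{15}}.
$$
This is false for large $M$. Q.E.D. for the
proposition.\vspace{0.3cm}

{\bf 3.3. The main inequality.} We can now bound the order of $D$.

{\bf Proposition 3.2.} {\it The following inequality holds:}
$$
\frac1n\ord_ED\leqslant a(E)-\frac{\beta}{3M}.
$$

{\bf Proof.} Put $X_1=0$ and $X_j=\Lambda-\varphi_1-\rho_{1j}$ for
$j\geqslant2$. These numbers are non-negative by (\ref{close}), and
their sum is
$$
X=(d-1)\Lambda-d\varphi_1.
$$
Let $\epsilon=M^{-3/2}$. We claim that
\begin{equation}\label{mean}
\sum_{j=1}^d(\tau_1-\tau_j)\leqslant X+d\epsilon\Lambda.
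\end{equation}

Put $k=\lceil120\,l^{-1}\log M\rceil$. Then $k\leqslant M/l=d-1$.
Since $l\geqslant2$, we have
$k(l-\frac32)\geqslant kl/4\geqslant30\log M$. So Proposition 3.1
applies with $i=1$ and $(b,c',c'')=(d-k,0,\frac32)$. It shows that
\begin{equation}\label{most}
\tau_1-\tau_j\leqslant\frac23X_j
\end{equation}
for all $j$, with at most $k-1$ exceptions. If $k=1$, then
(\ref{mean}) follows.

Let $k\geqslant2$, so that $kl\leqslant240\log M$. Choose $i$ with
the least $\tau_i$. For large $M$, Proposition 3.1 applies with
$(b,c',c'')=(3k,M/(6k),0)$, where $m_0=3kl+M/2$. It gives $3k$
indices $j$ with
$$
\tau_j\leqslant\tau_i+\frac{6k\Lambda}{M}.
$$
At least $2k$ of them satisfy (\ref{most}), and one of these has
$X_j\leqslant X/(2k)$. Therefore
$$
\tau_1-\tau_i\leqslant\frac{X}{3k}+\frac{6k\Lambda}{M}.
$$
By the choice of $i$, the same bound holds for all the exceptional
indices. The left hand side of (\ref{mean}) is thus at most
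$\frac23X+\frac13X+6k^2\Lambda/M$. Since
$6k^2/(dM)=O(M^{-2}\log^2M)$, this proves (\ref{mean}).

Divide (\ref{mean}) by $d$. Using Lemma 2.2 (i) and the equality
$\sigma_M-\bar\tau=\sigma_{M-2}+\beta$, we obtain
$$
a(E)+1-\tau_1\geqslant\sigma_{M-2}+\beta-
\Bigl(1-\frac1d+\epsilon\Bigr)\Lambda.
$$
Substitute (\ref{alpha}) and (\ref{lambda}). As
$\epsilon\leqslant1/d$, the right hand side is at least
$$
\Bigl[\sigma_{M-2}-\sigma_{M-5}-
\Bigl(2\epsilon+\frac1m\Bigr)\sigma_{M-2}\Bigr]+
\Bigl[\frac1d-\frac1m-\epsilon-\frac1{M^2}\Bigr]\beta.
$$
For large $M$ we have
$$
2\epsilon+\frac1m\leqslant\frac{1.1}{M},\qquad
\frac1d-\frac1m\geqslant\frac{2}{dl}-\frac{1}{dl-45}
\geqslant\frac{0.45}{M}.
$$
So the second bracket is at least $1/(3M)$. Since
$\sigma_{M-2}\leqslant w_{M-2}+w_{M-3}+Mw_{M-4}$, the first one is
at least
$$
\Bigl(1-\frac{1.1}{M}\Bigr)(w_{M-2}+w_{M-3})-0.1\,w_{M-4}
\geqslant\frac12(w_{M-2}+w_{M-3})\geqslant1,
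$$
by Lemma 2.2 (ii). Q.E.D. for the proposition.\vspace{0.3cm}

{\bf 3.4. End of the proof.} The condition (R1) is Lemma 2.1. The
condition (R2) follows from Lemma 1.1 and Proposition 3.2. It
remains to check (R3).

Let $D,D'$ be general members of a pencil $\Sigma\subset|nH|$
without fixed components. They have the same numbers $\tau_j$, and
their norms are coprime forms of degree $dn$. The ideal
${\mathfrak n}$ generated by these norms has log canonical threshold
at least $2/(dn)$ at every point. Indeed, restriction to a general
plane through the point does not increase the threshold, and gives
an ideal of multiplicity at most $(dn)^2$ by B\'ezout's theorem. On
a non-singular surface, an ideal of finite colength with threshold
$c$ has multiplicity at least $4/c^2$ \cite{dFEM}.

Since $v({\mathfrak n})=dn\bar\tau$, we conclude that
$\bar\tau\leqslant\sigma_M/2$. Therefore
$$
\tau_1\leqslant d\bar\tau\leqslant d(\sigma_M-\bar\tau)=
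d(\sigma_{M-2}+\beta)\leqslant dM\beta\leqslant2M^2\beta.
$$
Proposition 3.2 now gives $(1+\frac1{6M^3})\tau_1\leqslant a(E)$, so
that $\tau_1\leqslant(1-\kappa)a(E)$. Q.E.D. for Proposition 1.2.

\section{Cyclic covers}

In this section we prove Proposition 1.3. Here $d\geqslant3$, so
either $M\geqslant6$, or $M=4$ and $(d,l)=(3,2)$. For an effective
cycle $Z$ on a variety that is finite over $\PP$, we call
$\mult_oZ/\deg Z$ the {\it ratio} of $Z$ at the point $o$. The ratio
never exceeds 1, and some component of $Z$ has a ratio at least that
of $Z$.\vspace{0.3cm}

{\bf 4.1. Conditions of general position.} In affine coordinates
centred at $p\in\PP$, write $g=g_0+g_1+\dots+g_{dl}$, with $g_j$
homogeneous of degree $j$. If $g_0\neq0$, write similarly
$g^{1/d}=\psi_0+\psi_1+\cdots$. Below $P$ is any hyperplane through
$p$.

{\bf Lemma 4.1.} {\it A general form $g$ has the following
properties for all $p$ and $P$.

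{\rm (i)} If $g_0=0$, the sequence $g_1,\dots,g_d$ is regular. For
each component $\Pi$ of the cone $\{g_1=\dots=g_{d-1}=0\}$, the
restriction of $g$ to a general line in $\Pi$ through $p$ is not a
$d$-th power.

{\rm (ii)} Let $M\geqslant6$. If $g_0=0$ and $P\neq\{g_1=0\}$, the
sequence $g_1,\dots,g_{d-1}$ is regular on $P$. If $g_0\neq0$, the
sequence $\psi_{l+1},\dots,\psi_{dl-2}$ is regular on $P$.

{\rm (iii)} Let $M=4$. If $g_0\neq0$, the sextic surface
$P\cap\{g=(\psi_0+\psi_1+\psi_2)^3\}$ is irreducible and reduced, of
multiplicity 3 at $p$. If $g_0=0$, then on $\{g_1=0\}$ either $g_2$
has rank at least 2, or $g_2$ is the square of a non-zero linear
form that does not divide $g_3$.}

{\bf Proof.} We may assume that $\{g=0\}$ is non-singular. We count
conditions for fixed $p$ and $P$, using the bound $\binom{j+s}{s}$
from the proof of Lemma 2.1. We also use that an irreducible curve
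other than a line imposes at least $2j+1$ conditions on forms of
degree $j$.

(i) The point $p\in\{g=0\}$ depends on $M-1$ parameters. A first
failure of regularity at $g_j$, $2\leqslant j\leqslant d\leqslant
M-1$, imposes at least $\binom Mj\geqslant M$ conditions. Now let
the sequence be regular, so that $g_d|_\Pi\neq0$. Suppose that on a
general line in $\Pi$ the polynomial $g$ is the $d$-th power of a
polynomial of degree $\leqslant l$. Extracting the root, we see that
$g_{dl}|_\Pi$ is determined by $g_d,\dots,g_{d+l-1}$. As
$\dim\Pi\geqslant2$, this gives at least $dl+1>M$ conditions.

(ii) If $g_0=0$, the point and the subspace $P\cap\{g_1=0\}$ depend
on $2M-3$ parameters. A first failure at $g_j$,
$2\leqslant j\leqslant d-1\leqslant M-3$, imposes at least
$\binom{M-1}{j}\geqslant\binom{M-1}{2}>2M-3$ conditions.

If $g_0\neq0$, the pair $(p,P)$ depends on $2M-1$ parameters. For a
fixed $\psi_0$, the map
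$(g_1,\dots,g_{dl})\mapsto(\psi_1,\dots,\psi_{dl})$ is a triangular
isomorphism, so we may count conditions on the forms $\psi_j$ on
$\PP^{M-2}$. A first failure at $j\leqslant dl-3$ imposes at least
$\binom{dl-1}{j}\geqslant\binom{M+1}{2}\geqslant2M$ conditions. A
first failure at $j=dl-2$ means that $\psi_j$ vanishes on a
component of the curve cut out by the preceding forms. If this
component is not a line, we get at least $2dl-3>2M$ conditions. The
existence of a line on which all the forms vanish has codimension at
least
$$
\sum_{j=3}^{M}(j+1)-2(M-3)=\frac12(M^2-M+2)\geqslant2M.
$$

(iii) If $g_0\neq0$, there are 7 parameters. For fixed
$g_0,g_1,g_2$ the sextic runs through the 74-dimensional space of
sextics of multiplicity $\geqslant3$ at $p$. Those of multiplicity
$\geqslant4$ have codimension 10, and those that factor form a set
of dimension at most $4+56-1=59$. If $g_0=0$, there are 3
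parameters. The vanishing of $g_2$ imposes 6 conditions, and the
other excluded case imposes $3+4$. Q.E.D.\vspace{0.3cm}

{\bf 4.2. Hypertangent divisors.} Fix $o\in V_0$, put $p=\pi(o)$,
and write the affine equation of $V_0$ as $y^d=g$. Let $R$ be either
$V_0$ or a hyperplane section $\pi^{-1}(P)$ that is non-singular
at $o$.

{\bf Lemma 4.2.} {\it Let $Z$ be an effective cycle of codimension
$c$ on $R$.

{\rm (i)} If $g_0=0$ and $g_1,\dots,g_{d-1}$ is regular on $\pi(R)$,
the ratio of $Z$ at $o$ is at most $(c+1)/d$.

{\rm (ii)} If $g_0\neq0$ and $\psi_{l+1},\dots,\psi_{dl-2}$ is
regular on $\pi(R)$, the ratio of $Z$ at $o$ is at most
$(l+c)/(dl-2)$.}

{\bf Proof.} In case (i) put $s_j=g_1+\dots+g_j$ for
$1\leqslant j\leqslant d-1$. In case (ii) take $\psi_0=y(o)$ and put
$s_j=y-\psi_0-\dots-\psi_j$ for $l\leqslant j\leqslant dl-3$. Then
$s_j$ is a section of $jH$ vanishing to order at least $j+1$ at $o$.
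Let $\Sigma_j\subset|jH|$ be the linear system on $R$ spanned by the
products of the $s_i$, $i\leqslant j$, with forms of degree $j-i$ in
the affine coordinates. Near $o$ its base set has codimension $j$ in
case (i). In case (ii) the codimension is $j-l+1$, since the initial
form of $s_i$ is $\psi_{i+1}$.

We may take $Z$ irreducible and passing through $o$. Intersect it
successively with general members of the $\Sigma_j$, starting from
$j=c+1$ in case (i) and from $j=l+c$ in case (ii), and keep a
component of maximal ratio each time. Each intersection is proper
and multiplies the ratio by at least $(j+1)/j$. The final ratio is
at most 1. Q.E.D.

Take $R=V_0$ and $c=2$. For $M\geqslant6$ we have
$(l+2)/(dl-2)\leqslant3/d$, so Lemmas 4.1 and 4.2 give the
inequality in Proposition 1.3. For $M=4$ it is trivial, as
$d=3$.\vspace{0.3cm}

{\bf 4.3. Restriction onto a hyperplane section.} Suppose that
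$(V_0,\frac1nD)$ is not canonical, where $D\sim nH$ is prime. By
Lemma 1.1, the pair has an isolated non-canonical centre $o$. By
\cite[Propositions 3 and 9]{Pukh05} (see also
\cite[Subsection 2.2]{Pukh19b}), the exceptional divisor of the blow
up of $o$ then contains a hyperplane $\Theta$ such that the strict
transform $D^+$ satisfies
\begin{equation}\label{theta}
\mult_oD+\mult_\Theta D^+>2n.
\end{equation}

The hyperplane $\Theta$ is defined by a local coordinate $\theta$ at
$o$ of one of two types:

(a) $\theta$ is a linear form in the affine coordinates $z$ centred
at $p$,

(b) $g_0=0$ and $\theta=y-\ell(z)$ for a linear form $\ell$.

Let $\widetilde V$ be the normalization of $V_0$ in the field
obtained by adjoining $u=\sqrt\theta$. It has degree $2d$ over
$\PP$. It has a single point over $o$, which is non-singular and
which we again denote by $o$. The left hand side of (\ref{theta}) is
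the order of $D$ when $\theta$ has weight 2 and the other local
coordinates have weight 1. So it equals $\mult_o\widetilde D$, where
$\widetilde D$ is the pull back of $D$.

In case (a), let $R=\pi^{-1}(P)$, where $P=\{\theta=0\}$. By
(\ref{theta}), $D\neq R$ and the divisor $D|_R$ has multiplicity
$>2n$ at $o$. Its ratio is therefore $>2/d$. For $M\geqslant6$ this
contradicts Lemmas 4.1 and 4.2, because $d(l-1)\geqslant4$ and so
$(l+1)/(dl-2)\leqslant2/d$. The case $M=4$ is postponed to
Subsection 4.5.\vspace{0.3cm}

{\bf 4.4. Exclusion of case (b).} Here $o$ is the only point of
$\widetilde V$ over $p$.

{\bf Lemma 4.3.} {\it For $1\leqslant j\leqslant d-1$, every
component $Z$ of the subset $\{g_1=\dots=g_j=0\}$ of $\widetilde V$
has ratio at most $j/d$ at $o$.}

{\bf Proof.} The variety $Z$ maps onto a component $\Pi$ of the cone
in $\PP$ with the same equations. Cutting by general hyperplanes
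through $p$ does not decrease the ratio. So it suffices to consider
an irreducible curve $C$ lying over a general line $L\subset\Pi$
through $p$. Let $t$ be an affine coordinate on $L$ vanishing at
$p$. By Lemma 4.1 (i), $g|_L$ vanishes at $p$ to order exactly
$j+1$. Summing over the branches of $C$ at $o$, we have
$$
\deg C=\sum\ord t,\qquad
\mult_oC\leqslant\sum\min\{\ord t,\ord u\}.
$$

If $j+1<d$, then on each branch
$\ord y=\frac{j+1}{d}\ord t<\ord t$. Hence
$\ord u=\frac{j+1}{2d}\ord t$, and the ratio is at most
$(j+1)/(2d)\leqslant j/d$.

Let $j+1=d$. The image of $C$ in $V_0$ is a component of the curve
$y^d=g|_L$. Its degree $e$ over $L$ divides $d$, and $e\geqslant2$
by Lemma 4.1 (i). It has $e$ branches at $o$, of the form
$y=ct+\cdots$ with distinct slopes $c$. Over all of them except at
most one, $\ord u=\frac12\ord t$. So the ratio is at most
$(e+1)/(2e)$. This number is $2/3$ for $d=3$ and at most $3/4$ for
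$d\geqslant4$, so it does not exceed $(d-1)/d$. Q.E.D.

Let $Z_1$ be a component of $\widetilde D$ with ratio $>1/d$.
Suppose that, for some $j\leqslant d-1$, we have an irreducible
subvariety $Z_j\subset\{g_1=\dots=g_{j-1}=0\}$ of codimension $j$ in
$\widetilde V$ with ratio $>j/d$. By Lemma 4.3, the section
$g_1+\dots+g_j$ does not vanish on $Z_j$. It has order at least
$j+1$ at $o$, so its zero divisor on $Z_j$ has a component
$Z_{j+1}\subset\{g_1=\dots=g_j=0\}$ with ratio $>(j+1)/d$. In the
end $Z_d$ has ratio $>1$, which is impossible.\vspace{0.3cm}

{\bf 4.5. The triple cover of $\PP^4$.} It remains to exclude case
(a) for $(d,l)=(3,2)$. Some prime divisor $Z$ on $R$ has ratio
$>2/3$.

Let $g_0\neq0$. The divisor $Q=R\cap\{y=\psi_0+\psi_1+\psi_2\}$ is
isomorphic to the sextic of Lemma 4.1 (iii). So it is prime, of
multiplicity 3 and ratio $1/2$. Hence $Z\neq Q$, and the cycle
$(Z\circ Q)$ has ratio $>\frac23\cdot\frac32=1$, which is
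impossible.

Let $g_0=0$. By Lemma 4.2 (i), the sequence $g_1,g_2$ is not regular
on $P$, that is, $g_2$ lies in the ideal $(g_1,\theta)$. On
$\widetilde V$ both $g_1$ and $\theta$ vanish to order at least 2 at
$o$. Hence $g_1=y^3-g_2-g_3-\cdots$ vanishes to order at least 3.
Let $D_1=\{g_1=0\}\subset V_0$. If $D\neq D_1$, the intersection of
their pull backs has degree $6n$ and multiplicity $>6n$, which is
impossible. So $D=D_1$ and $n=1$.

By (\ref{curves}), the singularity of $D_1$ at $o$ is isolated. It
is given in $\CC^4$ by the equation $y^3=g_2+g_3+\cdots$, with the
$g_i$ restricted to $\{g_1=0\}$. If $g_2$ has rank at least 2, the
singularity is of type $cA$. Otherwise, by Lemma 4.1 (iii), we may
write $g_2=z_1^2$, and the cubic form $y^3-g_3(0,z_2,z_3)$ is not a
cube. The singularity is then of type $cD$. In both cases it is
canonical, and by inversion of adjunction the pair $(V_0,D_1)$ is
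purely log terminal at $o$ \cite[Chapter 5]{KM}. Its discrepancies
are integers, so it is canonical at $o$. This contradicts the choice
of $o$.

Q.E.D. for Proposition 1.3.

\end{document}
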